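\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\omXm}{\omega_X^{\otimes m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
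\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Global generation of pluricanonical pushforwards]
{Global generation of pluricanonical pushforwards on abelian varieties:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lombardi, Popa and Schnell proved that the pushforwards of all pluricanonical
bundles of a smooth projective variety to an abelian variety are made globally
generated by a single isogeny, and that each is a direct summand in the
pushforward of a canonical bundle. We give a short proof of both statements. It
requires no induction on the dimension, and uses neither Chen-Jiang
decompositions, singular metrics on direct images, invariance of plurigenera,
nor finite generation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

The study of pluricanonical bundles on irregular varieties relies on two
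theorems of Lombardi, Popa and Schnell \cite[Theorems~A and~B]{LPS}. This paper
gives a simpler proof of both. Varieties are irreducible and defined over $\CC$.
We denote by $X$ a smooth projective variety, by $A$ an abelian variety, and by
$f \colon X \to A$ an arbitrary morphism, and we set
\[
  \shF_m = f_* \omXm .
\]

\begin{introtheorem}\label{thm:A}
Given $m \geq 2$, one can find a smooth projective variety $X_m$ and a
generically finite surjection $g_m \colon X_m \to X$ for which
$(f \circ g_m)_* \omega_{X_m}$ has a direct summand isomorphic to $\shF_m$.
\end{introtheorem}

As in \cite{LPS}, a cyclic covering reduces this to global generation.

\begin{introtheorem}\label{thm:B}
For a suitable isogeny $\varphi \colon A' \to A$, all the sheaves
$\varphi^* \shF_m$ with $m \geq 1$ are globally generated.
\end{introtheorem}

Here $\varphi^* \shF_m \cong f'_* \omega_{X'}^{\otimes m}$, where
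$f' \colon X' \to A'$ is the base change of $f$. The earlier proofs run as
follows.

\begin{enumerate}
\item For $m = 1$, Theorem~\ref{thm:B} is deduced from the Chen-Jiang
decomposition of $f_* \omega_X$. That decomposition was found in \cite{CJ} for
generically finite $f$. The general case was proved in \cite{PPS} with Hodge
modules, and in \cite{Vil} with variations of Hodge structure.

\item For $m \geq 2$, the proof in \cite{LPS} starts from the case $m=1$ and
proceeds by induction on $\dim A$. It uses generic base change, invariance of
plurigenera, Koll\'ar's torsion-freeness theorem, and the singular metrics on
direct images from \cite{CP,HPS}. Finite generation of the relative canonical
ring makes $\varphi$ independent of $m$. Meng \cite{Me} extends this induction
to klt pairs and avoids invariance of plurigenera.

\item The proof closest to ours is that of Jiang \cite{J}, which also covers
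klt pairs. The Iitaka fibration determines an abelian subvariety
$C \subseteq A$. Jiang pushes the torsion twists of $\shF_m$ forward to $A/C$,
proves a vanishing theorem for the resulting sheaves, and pulls them back. He
shows that they add up to $\shF_m$, first on a general fiber of $A \to A/C$ by
the flatness theorem of Cao and P\u{a}un, and then everywhere by studying a
cokernel. Global generation for each $m$ follows from \cite{PP1,D}.
\end{enumerate}

We use the same subvariety $C$ as Jiang, but we push forward to $C$ instead of
$A/C$. After an explicit isogeny that does not depend on $m \geq 2$, we have
$A = B \times C$, and the projection $q \colon A \to C$ has two properties:
\[
  q^* q_* \shF_m \to \shF_m \ \text{is surjective,}
  \qquad
  q_* \shF_m \ \text{is a trivial vector bundle.}
\]
The first is a Castelnuovo-Mumford regularity statement. For the second, the
point is that $q_* \shF_m = (q \circ f)_* \omXm$ is again the pushforward of a
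pluricanonical bundle, now with Fourier-Mukai transform supported at the origin.
There is thus no passage from a general fiber of $A \to A/C$ to the special
ones, and no cokernel to control. Pushing forward to a complementary factor also
settles the case $m = 1$ directly.

Both cases rest on the fact that nonzero morphisms $\shF_m \to \shO_A$ split.
This result of Hacon, Popa and Schnell is quoted in \cite{LPS}, and a reader
who grants it can skip \S\ref{scn:splitting}. We prove it there from the
Ohsawa-Takegoshi theorem, with an average over the lattice of $A$ in place of
the theory of singular metrics on direct images. Apart from standard material,
everything that we quote is stated in \S\ref{scn:FM} and \S\ref{scn:tools}.

\begin{note}
It is observed in \cite{LPS} that Theorem~\ref{thm:A} also follows from the
existence of good minimal models. A proof of abundance has recently been
announced \cite{O}. That is a much deeper statement, and we make no use of it.
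\end{note}

\section{Preliminaries}

\subsection{Fourier-Mukai transform and generic vanishing}\label{scn:FM}

Write $\widehat{A} = \Pic^0(A)$, and let $P_A$ be the normalized Poincar\'e
bundle on $A \times \widehat{A}$. For a point $x$, we denote its ideal by
$\mm_x$ and its skyscraper sheaf by $\CC(x)$. A coherent sheaf $\shF$ on $A$ has
cohomology support loci
\[
  V^i(A, \shF) = \{\, \alpha \in \widehat{A} \mid
     H^i(A, \shF \otimes \alpha) \neq 0 \,\},
\]
and it is a \emph{GV-sheaf} if $\codim V^i(A, \shF) \geq i$ for all $i$. A
\emph{torsion subvariety} is a translate of an abelian subvariety by a torsion
point. Its torsion points are dense in it.

\begin{theorem}\label{thm:GV}
For every $f \colon X \to A$ and every $m \geq 1$:
\begin{enumerate}
\item $\shF_m$ is a GV-sheaf.
\item The loci $V^0(A, \shF_m)$ and $V^i(A, \shF_1)$, $i \geq 0$, are finite
unions of torsion subvarieties.
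\end{enumerate}
\end{theorem}

Part (1) is due to \cite{H} for $m=1$ and is \cite[Theorem~1.10]{PS} in general.
Part (2) comes from \cite{GL,Sim} for $m = 1$ and from
\cite{CH}, \cite[Theorem~3.5]{Lai} for $m \geq 2$. These results are collected
in \cite[\S4 and \S6]{HPS}.

By Mukai's theorem \cite{Mu}, the functor
\[
  \shF \longmapsto \widehat{\shF} = \mathbf{R}\mathcal{H}om \bigl(
    \mathbf{R} p_{2*}(p_1^* \shF \otimes P_A), \shO_{\widehat{A}} \bigr)
\]
is a contravariant equivalence between the bounded derived categories of
coherent sheaves on $A$ and $\widehat{A}$. It sends $\shO_A$ to $\CC(0)$. If
$\shF$ is a GV-sheaf, then $\widehat{\shF}$ is a sheaf in degree zero
\cite{H,PP2}. The definition then gives isomorphisms
\begin{equation}\label{eq:Ext}
  \Ext^i(\widehat{\shF}, \shM) \cong
  H^i \bigl( A \times \widehat{A}, (\shF \boxtimes \shM) \otimes P_A \bigr),
\end{equation}
natural in $\shF$ and in the coherent sheaf $\shM$ on $\widehat{A}$. In
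particular,
\begin{equation}\label{eq:fiber}
  \Ext^i \bigl( \widehat{\shF}, \CC(\alpha) \bigr) \cong
  H^i(A, \shF \otimes \alpha)
  \quad \text{and} \quad \Supp \widehat{\shF} = V^0(A, \shF).
\end{equation}

\subsection{Vanishing and extension}\label{scn:tools}

We need Koll\'ar's vanishing theorem in the following form; apply
\cite[Corollary~10.15]{Kol} to the Stein factorization of $h$.

\begin{theorem}\label{thm:Kollar}
Let $h \colon Y \to W$ be a morphism of projective varieties with $Y$ smooth.
Suppose that $M$ is a divisor on $Y$ with
$M \sim_{\QQ} K_Y + \Theta + h^* T$, where $T$ is an ample $\QQ$-divisor, and
$\Theta$ has simple normal crossing support and coefficients in $[0,1)$. Then
$H^i(W, h_* \shO_Y(M)) = 0$ for $i > 0$.
\end{theorem}

An \emph{$m$-canonical form} on a complex manifold is a holomorphic section $S$
of $\omega^{\otimes m}$. It defines a measure $|S|^{2/m}$: if
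$S = \phi \, (dx_1 \wedge \dots \wedge dx_n)^{\otimes m}$ in a chart, this is
$|\phi|^{2/m}$ times Lebesgue measure. Given a map to $\CC^k$, we restrict such
forms to its smooth fibers after dividing by
$(dz_1 \wedge \dots \wedge dz_k)^{\otimes m}$.

The next result is the Ohsawa-Takegoshi theorem with the sharp constant of
B{\l}ocki and Guan-Zhou \cite{Bl,GZ}; see \cite[Theorem~14.4]{HPS} for this
version.

\begin{theorem}\label{thm:OT}
Let $Y \to \BB$ be a projective morphism from a complex manifold to a ball
$\BB \subset \CC^k$ whose center $z$ is a regular value. Let $L$ be a line
bundle on $Y$ with a singular hermitian metric $h$ of semi-positive curvature,
not identically infinite on any component of the fiber $Y_z$. Then every
square-integrable $s \in H^0(Y_z, \omega_{Y_z} \otimes L)$ has an extension
$S \in H^0(Y, \omega_Y \otimes L)$ with
\[
  \int_Y |S|_h^2 \leq \vol(\BB) \int_{Y_z} |s|_h^2 .
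\]
\end{theorem}

\subsection{The splitting property}\label{scn:splitting}

The following result is due to Hacon, Popa and Schnell
\cite[Theorem~26.4 and Corollary~27.2]{HPS}, who build on \cite{CP}. In our
proof, Step~1 is the iteration of Berndtsson and P\u{a}un \cite[\S1.1]{BP}.
Step~2 borrows from \cite{HPS} the idea of comparing the sharp constant with the
mean value inequality. The fibers of $f$ need not be connected.

\begin{proposition}\label{prop:split}
For $m \geq 1$, every nonzero morphism $\eta \colon \shF_m \to \shO_A$ has a
right inverse.
\end{proposition}

\begin{proof}
Since $\eta \neq 0$, the morphism $f$ is surjective. Write $A = \CC^k/\Lambda$,
where we may assume $k \geq 1$, and put $\widetilde{X} = X \times_A \CC^k$.
Let $X_W \subseteq \widetilde{X}$ denote the preimage of $W \subseteq \CC^k$.

Over some dense Zariski-open subset of $A$, the morphism $f$ is smooth, $\shF_m$
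is locally free and commutes with base change, and each component of each fiber
carries a nonzero $m$-canonical form. (For the last condition, restrict one
nonzero local section of $\shF_m$ to the fibers, and use that $X$ is
irreducible.) Let $U \subseteq \CC^k$ be the preimage of this subset. For
$z \in U$, the morphism $\eta$ gives a linear functional on
$H^0(X_z, \omega_{X_z}^{\otimes m})$. For $s$ in this space, put
$\nu(s) = \int_{X_z} |s|^{2/m}$.

An $m$-canonical form $S$ on $X_W$, with $W$ open, gives a holomorphic function
$\eta(S)$ on $W$, whose value at $z \in U \cap W$ is $\eta(S|_{X_z})$. This
formula and the closed graph theorem show that $S \mapsto \eta(S)$ is continuous
for locally uniform convergence. We will find a $\Lambda$-invariant form $S$ on
$\widetilde{X}$ with $\eta(S) = 1$. It descends to a global section of $\shF_m$,
which is the required right inverse.

\smallskip
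\emph{Step 1: extension to balls.}
Let $\BB$ be a ball with center $z \in U$, and let $s$ be an $m$-canonical form
on $X_z$ that is nonzero on every component. We claim that
\begin{equation}\label{eq:Lp}
  J := \inf_S \int_{X_{\BB}} |S|^{2/m} \leq \vol(\BB) \, \nu(s),
\end{equation}
where $S$ ranges over the extensions of $s$ to $X_{\BB}$. Since $\CC^k$ is
Stein, $s$ extends to all of $\widetilde{X}$, and so $J$ is finite. Any
extension $S$ defines a semi-positively curved metric $h = |S|^{-2(m-1)/m}$ on
$\omega^{\otimes (m-1)}$, for which $\int_{X_z} |s|_h^2 = \nu(s)$. Let $S'$ be
the extension given by Theorem~\ref{thm:OT}. H\"older's inequality yields
\[
  J \leq \int_{X_{\BB}} |S'|^{2/m} \leq
  \bigl( \vol(\BB) \, \nu(s) \bigr)^{1/m}
  \Bigl( \int_{X_{\BB}} |S|^{2/m} \Bigr)^{(m-1)/m} .
\]
Taking the infimum over $S$ proves \eqref{eq:Lp}.

\smallskip
\emph{Step 2: a bounded form on $\widetilde{X}$.}
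Let $\mu \geq 0$ be the infimum of $\nu(s)$ over all $z \in U$ and all forms $s$
on $X_z$ with $\eta(s) = 1$. By homogeneity, every form $s$ on a fiber over $U$
satisfies
\begin{equation}\label{eq:lower}
  \nu(s) \geq \mu \, |\eta(s)|^{2/m} .
\end{equation}
Write $\BB(z,r)$ for the ball of center $z$ and radius $r$, and $v(r)$ for its
volume. For each $j \geq 1$, choose $z_j \in U$ and a form $s_j$ on $X_{z_j}$
with $\eta(s_j) = 1$ and $\nu(s_j) v(j) < \mu v(j) + 1/j$. After a small
perturbation, $s_j$ is nonzero on every component. After translating by
$\Lambda$, the sequence $z_j$ is bounded. By \eqref{eq:Lp}, $s_j$ has an
extension $S_j$ over $\BB(z_j, j)$ such that
\begin{equation}\label{eq:balls}
  \int_{X_{\BB(z_j, r)}} |S_j|^{2/m} \leq \mu \, v(r) + \frac{1}{j}
\end{equation}
for $r = j$. The function $|\eta(S_j)|^{2/m}$ is plurisubharmonic and equals $1$
at $z_j$. By \eqref{eq:lower} and the mean value inequality, the shell
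$r \leq |z - z_j| < j$ therefore contributes at least $\mu (v(j) - v(r))$ to
the integral. Hence \eqref{eq:balls} holds for every $r \leq j$.

A local $L^{2/m}$-bound on holomorphic functions implies a local uniform bound.
By Montel's theorem, we can pass to a subsequence along which
$z_j \to z_{\infty}$ and $S_j$ converges to a form $S$ on $\widetilde{X}$. Then
$\eta(S)(z_{\infty}) = 1$, and for all $r > 0$,
\begin{equation}\label{eq:limit}
  \mu \int_{\BB(z_{\infty}, r)} |\eta(S)|^{2/m} \leq
  \int_{X_{\BB(z_{\infty}, r)}} |S|^{2/m} \leq \mu \, v(r).
\end{equation}
As $S \neq 0$, we have $\mu > 0$. For any $w \in \CC^k$, the mean value
inequality on $\BB(w,r)$ now gives
$|\eta(S)(w)|^{2/m} \leq v(r + |w - z_{\infty}|)/v(r)$. Letting $r \to \infty$,
we get $|\eta(S)| \leq 1$, and so $\eta(S) = 1$ by Liouville's theorem. Comparing
\eqref{eq:lower} with \eqref{eq:limit}, we conclude that $\nu(S|_{X_z}) = \mu$
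for almost all $z$.

\smallskip
\emph{Step 3: averaging.}
For all $\gamma \in \Lambda$ and all open $W$, we thus have
$\int_{X_W} |\gamma^* S|^{2/m} = \mu \vol(W)$. So the translates $\gamma^* S$
are uniformly bounded on compact sets. Their averages over the cubes
$\{-j, \dots, j\}^{2k} \subset \mathbb{Z}^{2k} \cong \Lambda$ therefore have a
convergent subsequence. A generator of $\Lambda$ changes the $j$-th average by
$O(1/j)$ on compact sets, and so the limit is $\Lambda$-invariant. Its image
under $\eta$ is $1$.
\end{proof}

We use the proposition only through the following consequence.

\begin{corollary}\label{cor:socle}
Let $\shE$ be a direct summand of $\shF_m$, for some $f \colon X \to A$ and some
$m \geq 1$.
\begin{enumerate}
\item The stalk of $\mm_0 \widehat{\shE}$ at the origin has no nonzero submodule
of finite length.
\item If $V^0(A, \shE) \subseteq \{\shO_A\}$, then
$\shE \cong \shO_A^{\oplus r}$ for some $r \geq 0$.
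\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:GV}, $\shE$ is a GV-sheaf. If (1) fails, there is a nonzero
morphism $\sigma \colon \CC(0) \to \widehat{\shE}$ with image in
$\mm_0 \widehat{\shE}$. It is the transform of a nonzero morphism
$\shE \to \shO_A$. The latter has a right inverse, by
Proposition~\ref{prop:split} applied to $\shF_m \to \shE \to \shO_A$, and so
$\sigma$ has a left inverse. This is impossible, because every morphism
$\widehat{\shE} \to \CC(0)$ annihilates $\mm_0 \widehat{\shE}$.

In (2), the sheaf $\widehat{\shE}$ is supported at the origin, and so
$\mm_0 \widehat{\shE} = 0$ by (1). Thus $\widehat{\shE} \cong \CC(0)^{\oplus r}$,
which means that $\shE \cong \shO_A^{\oplus r}$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Pushforwards of canonical bundles}\label{scn:m=1}

We begin with $m = 1$; this case is not used in the argument for $m \geq 2$. The
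translation of generation into a property of $\widehat{\shF}$ follows
\cite{PP1,Pa}, and the components of $V^c$ of codimension $c$ appear as they do
in \cite{CJ}.

\begin{proposition}\label{prop:m=1}
The pullback of $\shF = f_* \omega_X$ by some isogeny is globally generated.
\end{proposition}

\begin{proof}
It suffices to show that the images of the evaluation morphisms
$H^0(A, \shF \otimes \alpha) \otimes \alpha^{-1} \to \shF$, with $\alpha$
torsion, generate $\shF$. Indeed, finitely many $\alpha$ then suffice, and one
isogeny trivializes all of them.

Suppose that they do not. Then there is a point $a \in A$ and a nonzero morphism
$\shF \to \CC(a)$ that induces zero on $H^0(A, \shF \otimes \alpha)$ for all
torsion $\alpha$. Its transform is a nonzero morphism from a line bundle to
$\widehat{\shF}$. By \eqref{eq:fiber}, the image $\shN \neq 0$ satisfies
\begin{equation}\label{eq:N}
  \shN \subseteq \mm_{\alpha} \widehat{\shF}
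  \quad \text{for every torsion point } \alpha \in \widehat{A}.
\end{equation}

Let $Z$ be an irreducible component of $\Supp \shN$, of codimension $c$. At the
generic point of $Z$, the sheaf $\widehat{\shF}$ has depth zero, hence
projective dimension $c$. Its minimal free resolution at any $\alpha \in Z$
therefore has length at least $c$, so that
$\Ext^c(\widehat{\shF}, \CC(\alpha)) \neq 0$. Thus $Z \subseteq V^c(A, \shF)$.
By Theorem~\ref{thm:GV}, $Z$ is a component of this locus, and hence a torsion
subvariety.

By Poincar\'e reducibility, there is an abelian subvariety
$\widehat{C} \subseteq \widehat{A}$, dual to a quotient $q \colon A \to C$, such
that $Z \to \widehat{A}/\widehat{C}$ is finite and surjective. The sheaf
$\widehat{\shF}/\shN$ is flat over a dense open subset of
$\widehat{A}/\widehat{C}$. Choose a torsion point $\beta \in Z$ that lies over
this subset, and on no other component of $\Supp \shN$. Let
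\[
  \iota \colon \widehat{C} \to \widehat{A}, \qquad
  \iota(\gamma) = \beta \otimes q^* \gamma,
\]
be the inclusion of the fiber through $\beta$. By flatness,
$\iota^* \shN \to \iota^* \widehat{\shF}$ is injective. Its image lies in
$\mm_0 \, \iota^* \widehat{\shF}$ by \eqref{eq:N}, and the stalk of
$\iota^* \shN$ at the origin is nonzero and of finite length.

Now $\shE = q_*(\shF \otimes \beta)$ is a direct summand in the pushforward to
$C$ of the canonical bundle of the \'etale covering of $X$ defined by
$f^* \beta$. Since
$(\mathrm{id} \times \iota)^* P_A \cong
p_1^* \beta \otimes (q \times \mathrm{id})^* P_C$,
the K\"unneth formula and \eqref{eq:Ext} give
\[
  \Hom(\iota^* \widehat{\shF}, \shM) \cong
  \Hom(\widehat{\shF}, \iota_* \shM) \cong
  H^0 \bigl( C \times \widehat{C}, (\shE \boxtimes \shM) \otimes P_C \bigr)
  \cong \Hom(\widehat{\shE}, \shM)
\]
for every coherent sheaf $\shM$ on $\widehat{C}$. Hence
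$\iota^* \widehat{\shF} \cong \widehat{\shE}$, and we have contradicted
Corollary~\ref{cor:socle}(1).
\end{proof}

\subsection{Cohomology support loci and Iitaka fibration}\label{scn:Iitaka}

If $\kappa(X) = -\infty$, then $V^0(A, \shF_m)$ contains no torsion point. It is
then empty by Theorem~\ref{thm:GV}, and $\shF_m = 0$ for all $m \geq 1$ by
\eqref{eq:fiber}. We therefore assume that $\kappa(X) \geq 0$.

Passing to a higher smooth birational model of $X$ does not change the sheaves
$\shF_m$. So we may also assume that the Iitaka fibration is a morphism
$I \colon X \to Z$ onto a smooth projective variety. Fix a very general fiber
$G$; it is smooth and connected, with $\kappa(G) = 0$. Let $C \subseteq A$ be
the smallest abelian subvariety that has a translate containing $f(G)$, and let
$\pi \colon A \to A/C$ be the quotient. The next lemma adapts an argument of
Chen and Hacon; compare \cite{CH}, \cite[\S11]{HPS} and \cite{J}.

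\begin{lemma}\label{lem:Iitaka}
With this notation:
\begin{enumerate}
\item For every ample divisor $H_0$ on $A/C$, there are a rational number
$\delta > 0$ and a $\QQ$-divisor $D_0 \geq 0$ with
$K_X \sim_{\QQ} D_0 + \delta f^* \pi^* H_0$.
\item There is an integer $N \geq 1$ such that $\alpha^{\otimes N}|_C$ is
trivial for all $m \geq 1$ and all $\alpha \in V^0(A, \shF_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\pi \circ f$ contracts $G$. By the rigidity lemma, it factors
through a rational map $Z \dashrightarrow A/C$, which is a morphism because $Z$
is smooth. A multiple of $K_X$ is linearly equivalent to the sum of an effective
divisor and the pullback of a big divisor on $Z$. Kodaira's lemma gives (1).

For (2), fix $e \geq 1$ and a divisor $D \in |e K_G|$. Let
$\alpha \in V^0(A, \shF_m)$ be a torsion point. A nonzero section of
$\omXm \otimes f^* \alpha$ is nonzero on the general fiber of $I$. By
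semicontinuity, $\omega_G^{\otimes m} \otimes f^* \alpha|_G$ has a nonzero
section, say with divisor $D'$. The effective divisors $eD'$ and $mD$ are both
$\QQ$-linearly equivalent to $em K_G$, and so they are equal because
$\kappa(G) = 0$. Thus $f^* \alpha^{\otimes e}|_G$ is trivial.

By the choice of $C$, the Albanese variety of $G$ surjects onto $C$, so
$\Pic^0(C) \to \Pic^0(G)$ has finite kernel. Let $N$ be $e$ times the order of
this kernel. Then $\alpha^{\otimes N}|_C$ is trivial. This is a closed condition
on $\alpha$, and torsion points are dense in $V^0(A, \shF_m)$.
\end{proof}

\subsection{Relative global generation}\label{scn:relative}

The next proof uses the minimal twist argument of Popa and Schnell \cite{PS}. A
fixed fraction of $K_X$ supplies the positivity, and for that reason the
hypothesis does not involve $m$. Divisors on $B$ and $C$ are identified with
their pullbacks to $B \times C$.

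\begin{proposition}\label{prop:relative}
Suppose that $A = B \times C$ has dimension $d$. Let $q \colon A \to C$ be the
projection and $H$ a very ample divisor on $B$. Assume that
\[
  \varepsilon K_X \sim_{\QQ} \Delta + c \, f^* H
\]
for a klt pair $(X, \Delta)$ and rational numbers $0 < \varepsilon \leq 1$ and
$c \geq d+1$. Then $q^* q_* \shF_m \to \shF_m$ is surjective for all $m \geq 2$.
\end{proposition}

\begin{proof}
We may assume $\shF_m \neq 0$. Let $\ell \geq 0$ be the least integer such that
$\shF_m(\ell H + L)$ is globally generated for some very ample divisor $L$ on
$C$. The assertion follows if $\ell = 0$, so suppose that $\ell \geq 1$.

Choose a birational morphism $\rho \colon Y \to X$ from a smooth projective
variety such that, with $h = f \circ \rho$, the image of
$h^* \shF_m \to \rho^* \omXm$ is $\shO_Y(m \rho^* K_X - E)$ for a divisor
$E \geq 0$, and $E + \rho^* \Delta$ has simple normal crossing support. By
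global generation and Bertini's theorem,
\[
  m \rho^* K_X + h^*(\ell H + L) \sim D + E,
\]
where $D$ is smooth (possibly reducible or zero), has no component in common
with $E + \rho^* \Delta$, and has simple normal crossings with it. Define
\[
  \lambda = \frac{m - 1 - \varepsilon}{m} \in [0,1), \qquad
  M = K_Y + (m-1) \rho^* K_X - \lfloor \lambda E + \rho^* \Delta \rfloor .
\]
Since $(X, \Delta)$ is klt, we have
$0 \leq \lfloor \lambda E + \rho^* \Delta \rfloor \leq E + K_{Y/X}$, and so
\[
  m \rho^* K_X - E \leq M \leq m \rho^* K_X + K_{Y/X} .
\]
Both outer terms push forward to $\shF_m$. Hence $h_* \shO_Y(M) = \shF_m$.

On the other hand, $m - 1 = \lambda m + \varepsilon$ gives
\[
  M \sim_{\QQ} K_Y + \lambda D + \{ \lambda E + \rho^* \Delta \}
     + h^* \bigl( (c - \lambda \ell) H - \lambda L \bigr),
\]
where the braces denote the fractional part. By Theorem~\ref{thm:Kollar}, the
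sheaf $\shF_m(jH + tL)$ has no higher cohomology as soon as
$j + c > \lambda \ell$ and $t \geq 1$. This applies to $j = \ell - 1 - i$ and
$t = d + 1 - i$ for $1 \leq i \leq d$, because then
$j + c \geq \ell > \lambda \ell$. Consequently
\[
  \shF_m \bigl( (\ell - 1) H + (d+1) L \bigr)
\]
is $0$-regular with respect to the very ample divisor $H + L$. It is therefore
globally generated, contrary to the choice of $\ell$.
\end{proof}

\subsection{Construction of the isogeny}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We keep the notation of \S\ref{scn:Iitaka}. Choose an abelian subvariety
$B \subseteq A$ such that $B \to A/C$ is an isogeny, and a symmetric ample
divisor $H_0$ on $A/C$ whose pullback $H$ to $B$ is very ample. Take $\delta$,
$D_0$ and $N$ from Lemma~\ref{lem:Iitaka}, and a rational number
$0 < \varepsilon \leq 1$ such that $(X, \varepsilon D_0)$ is klt. Let $n$ be a
positive multiple of $N$ with $\varepsilon \delta n^2 \geq \dim A + 1$. We claim
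that the isogeny
\[
  \varphi \colon B \times C \to A, \qquad \varphi(x,y) = n(x+y),
\]
works for all $m \geq 2$. Let $q \colon B \times C \to C$ be the projection.

Every element of $\Pic^0(B \times C)$ has the form $\varphi^* \alpha$, and
\[
  H^0 \bigl( B \times C, \varphi^*(\shF_m \otimes \alpha) \bigr) \cong
  \bigoplus_{\tau \in \ker \varphi^*} H^0(A, \shF_m \otimes \alpha \otimes \tau).
\]
Hence $V^0(B \times C, \varphi^* \shF_m) = \varphi^* V^0(A, \shF_m)$. Since $N$
divides $n$, all line bundles in this set are trivial on $\{0\} \times C$. In
particular,
\begin{equation}\label{eq:V0}
  V^0(C, q_* \varphi^* \shF_m) \subseteq \{ \shO_C \} .
\end{equation}

Let $X'$ be a connected component of $X \times_A (B \times C)$, with projections
$\psi \colon X' \to X$ and $f' \colon X' \to B \times C$, and put
$\shF'_m = f'_* \omega_{X'}^{\otimes m}$. The sheaf $\varphi^* \shF_m$ is the
direct sum of the $\shF'_m$ over all components. Since
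$\varphi^* \pi^* H_0 \sim n^2 H$, we have
\[
  \varepsilon K_{X'} \sim_{\QQ}
  \psi^*(\varepsilon D_0) + \varepsilon \delta n^2 f'^* H ,
\]
and the pair $(X', \psi^*(\varepsilon D_0))$ is klt because $\psi$ is \'etale.
By Proposition~\ref{prop:relative}, $\shF'_m$ is a quotient of
$q^* q_* \shF'_m$. By \eqref{eq:V0} and Corollary~\ref{cor:socle}(2), applied to
$q \circ f' \colon X' \to C$, the sheaf $q_* \shF'_m$ is a trivial bundle. So
$\shF'_m$ is globally generated, and the claim follows.

To include $m = 1$, take any isogeny that factors through both $\varphi$ and
the isogeny of Proposition~\ref{prop:m=1}.
\end{proof}

\subsection{Viehweg's covering trick}

The last step is the construction of \cite[\S5]{V}, which is also used in
\cite{LPS}. Since Theorem~\ref{thm:B} is now known, we can apply it to the whole
sheaf $\shF_m$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $\shF_m \neq 0$. Take $\varphi \colon A' \to A$ as in
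Theorem~\ref{thm:B}, and let $f' \colon X' \to A'$ be a connected component of
the base change of $f$. Then $f'_* \omega_{X'}^{\otimes m}$ is globally
generated. Since $X' \to X$ is finite \'etale, $\shF_m$ is a direct summand of
$\varphi_* f'_* \omega_{X'}^{\otimes m}$. Replacing $f$ by $f'$, we may thus
assume that $\shF_m$ is globally generated.

On a suitable birational model of $X$, the image of $f^* \shF_m \to \omXm$ is
$\omXm(-E)$, where $E \geq 0$ has simple normal crossing support. This line
bundle is globally generated. The divisor $D$ of a general section is smooth and
shares no component with $E$, and $D + E \sim m K_X$ has simple normal crossing
support. Let $g \colon Y \to X$ be a resolution of the cyclic covering defined
by an $m$-th root of this divisor. By \cite[Lemma~2.3]{V},
\[
  g_* \omega_Y \cong \bigoplus_{i=0}^{m-1} \omega_X^{\otimes (i+1)}
     \bigl( - \lfloor \tfrac{i}{m} (D + E) \rfloor \bigr).
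\]
The last summand is the line bundle $\omXm(-\lfloor \frac{m-1}{m} E \rfloor)$.
If $Y$ is disconnected, then by the Krull-Schmidt theorem this line bundle is
already a summand in the pushforward of the canonical bundle of one component.
Let $X_m$ be that component, or $Y$ itself if it is connected, and let
$g_m = g|_{X_m}$. Finally,
\[
  \omXm(-E) \subseteq \omXm \bigl( -\lfloor \tfrac{m-1}{m} E \rfloor \bigr)
  \subseteq \omXm ,
\]
and both outer terms push forward to $\shF_m$. Hence $\shF_m$ is a direct
summand of $(f \circ g_m)_* \omega_{X_m}$.
\end{proof}

\end{document}
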